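\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\wt}{\operatorname{wt}}\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\one}{\boldsymbol1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Lattice Sphere Packings with Superpolynomial Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
How many colours does a packing of balls need if touching balls must
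receive different colours? For a lattice packing, the answer depends only
on the additive relations among the minimal vectors. A large kissing number
does not force a large answer, since a single linear congruence may separate
every touching pair. Here we construct, for an absolute constant $c>0$ and
every sufficiently large $d$, a lattice sphere packing in $\R^d$ that needs
more than $\exp(d^c)$ colours. The same bound holds for fractional
colourings, and the lattice may be taken integral or, alternatively, perfect.
Every sublattice of index at most $\exp(d^c)$ retains a minimal vector, so
polynomial index does not always suffice to increase the minimum of a
lattice. The construction applies a cubic lift to randomly tagged
Reed--Solomon words. Generalized Hamming weights and a moment argument
determine all minimal vectors of the resulting lattice, and a counting
theorem for spread families finds an exact contact in every large set of
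lifted words.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
By the circle-packing theorem, the four-colour theorem is a statement about
discs: four colours suffice to distinguish touching members of any packing
in the plane. The corresponding question for balls in higher dimensions was
studied by Maehara~\cite{maehara} and by Bagchi and Datta~\cite{bagchi-datta}.
For equal balls, it asks into how many parts a point set must be divided so
that no part realizes the original minimum distance. It is therefore a
counterpart of Borsuk's problem, in which the largest distance is to be
avoided~\cite{chen,kahn-kalai}. A regular simplex needs $d+1$ colours in
$\R^d$, while the Kabatiansky--Levenshtein bound on kissing
numbers~\cite{kl} shows that $2^{0.402d}$ colours suffice for large $d$.

Lattices supply most of the classical packings, and they give the question
an arithmetic form. Two balls touch when their centres differ by a minimal
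vector. If a sublattice contains no minimal vector, its cosets are the
classes of a proper colouring. Algebraic constructions often come with such
a sublattice. For example, let $q>h$ be prime and consider the Craig lattice
\[
 \Bigl\{x\in\Z^{\F_q}:\ \sum_a x_a=0,\quad
       \sum_a x_aa^j=0\text{ in }\F_q\ \ (1\le j<h)\Bigr\}.
\]
Newton's identities show that its minimum squared norm is at least $2h$
\cite{conway-sloane,bennett-peikert}. They also show that $\sum_ax_aa^h\ne0$
for every vector of squared norm $2h$. Whenever that bound is attained, $q$
colours therefore suffice, however large the kissing number may be. The
argument that certifies the minimum also colours the packing.

A large chromatic number requires a different kind of certificate. It is
also not enough to find a finite packing that is hard to colour. The group
generated by its centres need not be discrete, and even a discrete group
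may contain combinations of many centres that are much shorter than the
original minimum distance. None of the original contacts then survives.
A lattice construction must control all integer combinations of its points.

Here we show that both requirements can be met in a dimension that is
polynomial in the logarithm of the number of colours. In particular, the
chromatic numbers of lattice sphere packings admit no polynomial bound.

\subsection{Main results}
The \emph{contact graph} of a lattice $\Lambda$ has vertex set $\Lambda$.
Two vertices are adjacent when their difference is a minimal vector, that
is, a shortest nonzero vector of $\Lambda$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. For every
sufficiently large $d$, there are an integral lattice $\Lambda$ of rank $d$
and a finite nonempty set $V\subset\Lambda$ such that every $A\subseteq V$
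with
\[
 |A|\ge\exp(-d^c)\,|V|
\]
contains two points whose difference is a minimal vector of $\Lambda$.
\end{theorem}

The proof gives $c=10^{-9}$; we have not tried to optimize this value.

\begin{corollary}\label{cor:main}
For every sufficiently large $d$, there is a lattice $\Lambda$ of rank $d$
with the following properties.
\begin{enumerate}
\item The chromatic number and the fractional chromatic number of its
contact graph exceed $\exp(d^c)$.
\item Every sublattice of index at most $\exp(d^c)$ has the same minimum
as $\Lambda$.
\end{enumerate}
One may require $\Lambda$ to be integral, or require it to be perfect.
\end{corollary}

\subsection{Mechanisms of the construction}
The proof has three ingredients.

\paragraph{Contact at a double root.}
The polynomial $b^3+\frac32tb^2$ has nonnegative coefficients and a local
maximum at $b=-t$. Applied to a Gram matrix whose off-diagonal entries are
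less than $t/2$, it makes the pairs of inner product exactly $-t$ the
closest ones (Theorem~\ref{thm:criterion}). Inner products may occur on
both sides of $-t$. Thus contact is no longer the equality case of an
algebraic distance bound.

\paragraph{Small tensors have two atoms.}
An integer combination of cubes of incidence vectors is a tensor whose
fibres all lie in one linear code. If the first three generalized Hamming
weights of that code are large, a tensor of small norm has a flattening of
rank at most two. Its moment identities then recover two points of the
original configuration (Lemma~\ref{lem:rigidity}). Passing to the generated
lattice consequently creates no new minimal vectors.

\paragraph{Shifted agreements in spread families.}
Two Reed--Solomon words of dimension $k$ agree in fewer than $k$ positions,
but can differ by prescribed nonzero symbols in $50k$ positions. This
asymmetry supplies the inner products required by the cubic. We count such
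pairs in sparse, well-spread sets of words (Proposition~\ref{prop:mixing}).
Any large set becomes well spread after a few coordinates are fixed, and
the fixed agreements can be offset exactly
(Proposition~\ref{prop:contact}).

\subsection{Earlier work}
Chen~\cite{chen} used strongly regular graphs to obtain packings of equal
balls with chromatic number $q^3+1$ in dimension $q^3-q^2+q$; see
Ismailescu--Lee--Lee~\cite{ill} for recent work on the unrestricted problem.
Dutour Sikiri\'c--Madore--Moustrou--Vallentin~\cite{dmmv} proved exponential
lower bounds for colouring the Voronoi tessellation of a lattice. Their
graph joins cells with a common facet. It contains the contact graph, and
its lower bounds do not pass to that subgraph. Lattices with
stretched-exponential kissing numbers were recently constructed by
Laarhoven--Kominers~\cite{lk} and by
Bennett--Hhan--Li--Stephens-Davidowitz~\cite{bhls}. We know of no earlier
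superpolynomial lower bound for the chromatic number of the contact graph
of a lattice.

Polynomial lifting of a forbidden inner product is the method of
Kahn--Kalai~\cite{kahn-kalai}, who use a square to make it the diameter.
The use of generalized Hamming weights~\cite{wei} to force small rank in a
tensor code follows Austrin--Khot~\cite{austrin-khot} and
Micciancio~\cite{micciancio}; Haviv--Regev~\cite{haviv-regev} use related
rank arguments for lattices. Recovering points from a moment matrix of
small rank is an elementary instance of the flat-extension
principle~\cite{curto-fialkow}.

Reed--Solomon words near a random centre were used by
Dumer--Micciancio--Sudan~\cite{dms}, and locally dense codes were turned
into dense bipartite contact graphs by Karthik--Manurangsi~\cite{km}.
Our restriction argument is the usual passage to a spread
link~\cite{alwz,kupavskii-zakharov}. Lemma~\ref{lem:low} is a crude version
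of the level inequalities for global functions~\cite{kllm}; we prove it
directly because our words have only approximate bounded independence.
Apart from the theorem of Voronoi used for perfect lattices in
Corollary~\ref{cor:main}, none of these results is assumed below.

\subsection{Notation and organization}
We write $[n]=\{1,\ldots,n\}$. The support of a subspace is the union of
the supports of its vectors, and $\wt$ denotes Hamming weight. On vectors
and tensors, $\norm{\cdot}$ is the coordinatewise Euclidean norm. From
Section~\ref{sec:words} onward, $s$ is a sufficiently large power of two
and the other parameters are those of Table~\ref{tab:parameters}.
Asymptotic notation refers to $s\to\infty$, with absolute implied constants.

\begin{table}[ht]
\centering
\caption{Parameters of the construction.}\label{tab:parameters}
\begin{tabular}{lll}\toprule
Symbol & Value & Role\\\midrule
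$k$ & $s^4$ & dimension of the Reed--Solomon code\\
$q$ & $k^{100000}$ & size of its field, a power of two\\
$n$ & $q/k^7$ & its length\\
$p$ & a prime in $[q^6,2q^6]$ & modulus of the random constraints\\
$Z$ & $p^{80}$ & number of tags per position\\
$\kappa$ & $k^3$ & spread parameter\\
$\gamma$ & $60k/n$ & Fourier decay per coordinate\\\bottomrule
\end{tabular}
\end{table}

Section~\ref{sec:lift} gives a deterministic criterion for the minimal
vectors of a cubic lift. Section~\ref{sec:words} constructs the points to
be lifted. Section~\ref{sec:counting} proves the counting theorem, and
Section~\ref{sec:contacts} deduces the main results.
Section~\ref{sec:scope} records what remains open.

\section{Cubic lifts and their minimal vectors}\label{sec:lift}
In this section, $\F$ is any finite field of characteristic two,
$C\subseteq\F^n$ is an additive subgroup, $Z$ is a positive integer,
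and $p>4n^5$ is prime. Put
\[
 \Omega=[n]\times\F\times[Z].
\]
The coordinates with a given first entry form a \emph{block}. For a
\emph{tagged word} $x=(f,z)\in\F^n\times[Z]^n$, let
$c_x\in\{0,1\}^\Omega$ be the incidence vector of
$\{(i,f_i,z_i):i\in[n]\}$. It has exactly one nonzero entry in each block.
Given a linear map $H:\F_p^\Omega\to\F_p^M$, define
\begin{equation}\label{eq:X}
 X=\{x\in C\times[Z]^n:Hc_x=0\}.
\end{equation}
Throughout the section we assume that
\begin{equation}\label{eq:weights}
 |\supp U|\ge0.95\,rn
 \quad\text{for every subspace $U\subseteq\ker H$ of dimension }
 r\in\{1,2,3\}.
\end{equation}

\subsection{Integer combinations of cubes}
\begin{lemma}[Two-atom rigidity]\label{lem:rigidity}
Let $\mu\in\Z^X$ satisfy $\sum_x\mu_x=0$, and put
$T=\sum_x\mu_xc_x^{\otimes3}$. If $0<\norm T^2\le2.4n^3$, then
$T=c_x^{\otimes3}-c_y^{\otimes3}$ for some $x,y\in X$.
\end{lemma}
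\begin{proof}
Regard $T$ as an $\Omega\times\Omega^2$ matrix. We first show that its real
rank is at most two. By Hadamard's inequality, a nonzero $3\times3$ minor
has absolute value at most $\norm T^3<p$, so it is nonzero modulo $p$.
All columns lie in $\ker H$ modulo $p$. If such a minor exists,
\eqref{eq:weights} therefore gives at least $2.85n$ rows that are nonzero
modulo $p$. Each of them is an $\Omega\times\Omega$ matrix whose rows and
columns lie in $\ker H$, and so has at least $(0.95n)^2$ nonzero entries.
This gives $\norm T^2\ge3(0.95n)^3>2.4n^3$, a contradiction.

Let $\xi_\alpha$, $\alpha\in\Omega$, be the coordinate functions. For a real
polynomial $P$ in these variables, put
\[
 \mathcal L(P)=\sum_x\mu_xP(c_x),
 \qquad\text{so that}\qquad
 T_{\alpha_1\alpha_2\alpha_3}
 =\mathcal L(\xi_{\alpha_1}\xi_{\alpha_2}\xi_{\alpha_3}),
 \quad \mathcal L(1)=0.
\]
The sum $e$ of the variables in the first block equals one at every $c_x$.
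Call a linear form $\ell$ \emph{null} if $\mathcal L(\ell P)=0$ for all $P$
of degree at most two. Since $e=1$ on the points, it is enough to test
homogeneous quadratics. The quotient $Q$ of the linear forms by the null
forms thus has dimension $\operatorname{rank}T\le2$.

The form $e$ is not null. Otherwise the identity $\xi_\alpha^2=\xi_\alpha$
on the points would make every entry of $T$ with a repeated index zero.
A nonzero entry $T_{\alpha_1\alpha_2\alpha_3}$ would then give a nonsingular
diagonal submatrix, with rows $\alpha_1,\alpha_2,\alpha_3$ and columns
$(\alpha_2,\alpha_3),(\alpha_1,\alpha_3),(\alpha_1,\alpha_2)$.
Nor does $e$ span $Q$, because every entry of $T$ would then be a multiple
of $\mathcal L(e^3)=0$.

Hence there is a coordinate $\xi=\xi_\delta$ such that $\xi$ and $e-\xi$
form a basis of $Q$. Define $v,v'\in\R^\Omega$ by
\[
 \xi_\alpha=v_\alpha\xi+v'_\alpha(e-\xi)\quad\text{in }Q.
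\]
In particular $v_\delta=1$ and $v'_\delta=0$. In a monomial of degree at
most three, this substitution can be made one factor at a time without
changing $\mathcal L$. As $\xi$ takes only the values zero and one on the
points, we obtain
\begin{equation}\label{eq:two-atoms}
 \mathcal L(P)=\theta\bigl(P(v)-P(v')\bigr)\quad(\deg P\le3),
 \qquad\theta=\mathcal L(\xi)=T_{\delta\delta\delta}.
\end{equation}
Here $\theta$ is an integer with $0<|\theta|<p$. For $\deg P\le2$,
equation~\eqref{eq:two-atoms} gives
\begin{equation}\label{eq:localize}
 \theta P(v)=\mathcal L(\xi P),\qquad
 -\theta P(v')=\mathcal L\bigl((1-\xi)P\bigr).
\end{equation}

Apply~\eqref{eq:localize} to the polynomials $\xi_\alpha^2-\xi_\alpha$ and
to the block sums minus one. It follows that $v$ and $v'$ are incidence
vectors of tagged words. Apply it next to integer lifts of the rows of $H$.
Since $p\nmid\theta$, we get $Hv=Hv'=0$. The nonzero vector $v-v'$ has
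weight $2(n-\ip v{v'})$, so~\eqref{eq:weights} gives
$\ip v{v'}\le0.525n$. Consequently
\[
 2.4n^3\ge\norm T^2=2\theta^2\bigl(n^3-\ip v{v'}^3\bigr)\ge1.7\theta^2n^3,
\]
and $\theta=\pm1$.

Finally, an additive map $\F^n\to\F_2$ vanishing on $C$ is a sum of
functions of the individual symbols. It is therefore the reduction modulo
two of an integer linear form in the incidence vector. That form is even
on $X$, and hence on $v$ and $v'$ by~\eqref{eq:localize}. Both underlying
words thus belong to $C$, so both tagged words belong to $X$.
Interchanging them if $\theta=-1$ completes the proof.
\end{proof}

\subsection{Selecting the contact value}
Let $\beta$ be an inner product on $\R^\Omega$, and give the tensor powers
of this space the induced inner products. For $t>0$ put
\begin{align}
 \varphi(x)&=\Bigl(c_x^{\otimes3},\ \sqrt{3t/2}\;c_x^{\otimes2}\Bigr)
   \qquad(x\in X),\nonumber\\
 \Lambda_0&=\Bigl\{\sum_x\mu_x\varphi(x):\mu\in\Z^X,\ \sum_x\mu_x=0\Bigr\},
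 \label{eq:lattice}
\end{align}
where the two components are orthogonal. The tensor
$\sum_x\mu_xc_x^{\otimes2}$ is obtained from $\sum_x\mu_xc_x^{\otimes3}$
by summing one index over the first block. Thus a vector of $\Lambda_0$ is
determined by its first component, which is an integer tensor. It follows
that $\Lambda_0$ is a lattice of rank at most $|\Omega|^3$.

\begin{theorem}[Cubic lifting criterion]\label{thm:criterion}
Suppose that $0<t\le n/2$, that $\beta(v,v)\ge20\norm v^2$ for all
$v\in\R^\Omega$, and that
\begin{equation}\label{eq:beta-conditions}
 \beta(c_x,c_x)=21n,\qquad \beta(c_x,c_y)<t/2
 \qquad(x,y\in X,\ x\ne y).
\end{equation}
If $\beta(c_x,c_y)=-t$ for at least one pair, then the minimal vectors of
$\Lambda_0$ are exactly
\[
 \varphi(x)-\varphi(y),\qquad x,y\in X,\quad\beta(c_x,c_y)=-t.
\]
\end{theorem}
\begin{proof}
The inner product of $\varphi(x)$ and $\varphi(y)$ is $K(\beta(c_x,c_y))$,
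where
\[
 K(b)=b^3+\tfrac32tb^2,\qquad K(b)-K(-t)=(b+t)^2(b-t/2).
\]
By~\eqref{eq:beta-conditions}, distinct lifted points have squared distance
at least $2K(21n)-2K(-t)$, with equality exactly when $\beta(c_x,c_y)=-t$.

Consider a nonzero vector of $\Lambda_0$ whose squared length is at most
this value, and let $T\ne0$ be its first component. Since $K(-t)>0$ and
$\beta$ dominates twenty times the standard inner product,
\[
 20^3\norm T^2\le2K(21n)=2\cdot21^3n^3\Bigl(1+\frac t{14n}\Bigr)
 \le20^3\cdot2.4n^3.
\]
By Lemma~\ref{lem:rigidity}, the vector is a difference of two lifted points.
\end{proof}

\section{Randomly tagged Reed--Solomon words}\label{sec:words}
Take the parameters in Table~\ref{tab:parameters} and $\F=\F_q$. Let
$C\subset\F^n$ consist of the evaluations of all polynomials of degree less
than $k$ at $n$ distinct points. Distinct words agree in fewer than $k$
positions, and any $k$ coordinates can be prescribed freely. Choose the
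integer $M\ge80n$ so that
\begin{equation}\label{eq:lambda}
 \lambda=Z^np^{-M}\qquad\text{satisfies}\qquad
 q^{-2k/3}/p<\lambda\le q^{-2k/3}.
\end{equation}
Choose $H:\F_p^\Omega\to\F_p^M$ and a \emph{shift} $\eta\in\F^n$ uniformly
and independently. Let $X$ be as in~\eqref{eq:X}, and put
\[
 Y=\{f\in C:(f,z)\in X\text{ for some }z\}.
\]
The large tag alphabet allows enough constraints for~\eqref{eq:weights}.
The small value of $\lambda$ prevents a word from receiving two different
tag sequences.

For $J\subseteq[n]$ with $|J|\le k$ and $v\in\F^J$, define the \emph{cell}
\[
 C_{J,v}=\{f\in C:f_J=v\},\qquad Y_{J,v}=Y\cap C_{J,v},
 \qquad N_j=\lambda q^{k-j}.
\]
Note that $N_j\ge q^{0.3k}$ for $j\le s^3$.

\begin{lemma}[Selection probabilities]\label{lem:selection}
For distinct $f_1,\ldots,f_r\in C$ with $r\le8$,
\[
 \lambda^r(1-r\lambda)\le\Pr(f_1,\ldots,f_r\in Y)\le\lambda^r.
\]
\end{lemma}
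\begin{proof}
Let $R_j$ count the $z$ with $(f_j,z)\in X$. Since $n>8k$, each $f_j$ has a
position at which it differs from all the other words. Incidence vectors
with these $r$ underlying words are therefore linearly independent modulo
$p$. They remain independent if one word is used twice with different tag
sequences: the other coefficients vanish as before, and two distinct
zero--one vectors of equal positive weight are independent. Hence
\[
 \E\prod_lR_l=\lambda^r,\qquad
 \E\Bigl[(R_j-1)\prod_lR_l\Bigr]\le\lambda^{r+1}.
\]
The indicator that all $R_l$ are positive lies between
$\bigl(1-\sum_j(R_j-1)\bigr)\prod_lR_l$ and $\prod_lR_l$.
\end{proof}

\begin{proposition}[The selected configuration]\label{prop:configuration}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item Condition~\eqref{eq:weights} is satisfied.
\item The projection $X\to Y$ is bijective.
\item Every coordinate of $\eta$ is nonzero.
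\item For all $|J|\le s^3$ and $v\in\F^J$,
$\bigl||Y_{J,v}|-N_{|J|}\bigr|\le q^{-k/20}N_{|J|}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), fix $r\le3$ and put $w=\lfloor0.95rn\rfloor$. Since
$|\Omega|\le p^{81}$, there are at most $p^{81w}p^{rw}$ independent
$r$-tuples of vectors with joint support of size at most $w$. Each lies in
$\ker H$ with probability $p^{-rM}$. The failure probability is at most
$p^{84w-80rn}\le p^{-rn/5}$.

The expected number of pairs of distinct points of $X$ over the same word
is at most $q^k\lambda^2\le q^{-k/3}$, which proves (2). Assertion (3)
fails with probability at most $n/q=k^{-7}$.

For (4), write $N=N_{|J|}$. Lemma~\ref{lem:selection} with $r=1,2$ gives
\[
 \E\bigl(|Y_{J,v}|-N\bigr)^2\le N+2\lambda N^2\le3q^{-0.3k}N^2.
\]
A given cell thus fails with probability at most $3q^{-0.2k}$. There are at
most $q^{2s^3}$ cells to consider, and $k=s^4$.
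\end{proof}

\subsection{The inner product}
Let $\Pi:\R^\Omega\to\R^{[n]\times\F}$ sum over the tags, and let $\pi$ be
the coordinate permutation $(i,b)\mapsto(i,b+\eta_i)$. This is an
involution, so $I-\pi$ is positive semidefinite. Define
\[
 \beta(v,v')=20\ip v{v'}+\ip{\Pi v}{(I-\pi)\Pi v'}.
\]
Then $\beta(v,v)\ge20\norm v^2$, and for $x=(f,z)$ and $y=(g,z')$,
\begin{equation}\label{eq:beta}
 \beta(c_x,c_y)=20\,\bigl|\{i:f_i=g_i,\ z_i=z'_i\}\bigr|
   +\bigl|\{i:f_i=g_i\}\bigr|-\bigl|\{i:f_i+g_i=\eta_i\}\bigr|.
\end{equation}
Under Proposition~\ref{prop:configuration}, the diagonal value is $21n$,
and distinct points of $X$ have distinct words and product less than $21k$.
Thus~\eqref{eq:beta-conditions} holds with $t=50k$. It remains to show that
every large subset of $X$ contains a pair of product exactly $-50k$.

\section{Shifted agreements in spread families}\label{sec:counting}
Let $|J|\le s$, put $I=[n]\setminus J$, and let $a$ be an integer with
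$50k\le a\le52k$. For $w\in\F^n$ define
\[
 m_J(w)=|\{i\in I:w_i=\eta_i\}|,\qquad
 \omega_{J,a}(w)=q^a\binom{m_J(w)}a\Big/\binom{|I|}a.
\]
Call $S\subseteq Y_{J,v}$ \emph{spread at scale $\sigma$} if
$\sigma\ge e^{-2s}N_{|J|}$ and
\begin{equation}\label{eq:spread}
 |\{f\in S:f_D=b\}|\le\sigma(\kappa/q)^{|D|}
 \qquad(D\subseteq I,\ |D|\le s,\ b\in\F^D).
\end{equation}
The case $D=\varnothing$ says that $|S|\le\sigma$. Every subset of $S$ is
spread at the same scale.

\begin{proposition}[Spread counting]\label{prop:mixing}
With probability $1-o(1)$, the following holds simultaneously for all
$|J|\le s$, $v\in\F^J$ and $50k\le a\le52k$. If $S\subseteq Y_{J,v}$ is
spread at scale $\sigma$, then
\begin{equation}\label{eq:mixing}
 \Bigl|\sum_{f,g\in S}\omega_{J,a}(f+g)-|S|^2\Bigr|\le\frac{\sigma^2}{k^4}.
\end{equation}
\end{proposition}

For $u\in\F^I$, put $\chi_u(w)=(-1)^{\operatorname{Tr}(\sum_{i\in I}u_iw_i)}$,
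where $\operatorname{Tr}$ is the trace to $\F_2$. The function
$\omega_{J,a}$ is the average of $\prod_{i\in D}q\one[w_i=\eta_i]$ over the
$a$-subsets $D$ of $I$. Expanding each indicator in characters gives
\begin{equation}\label{eq:fourier}
 \omega_{J,a}(w)=\sum_{u\in\F^I}\rho_{\wt(u)}\chi_u(\eta)\chi_u(w),
 \qquad\rho_j=\binom aj\Big/\binom{|I|}j\le\gamma^j.
\end{equation}
In particular $\rho_j=0$ for $j>a$. Write $\omega_{J,a}=1+\Psi+\Delta$,
where $\Psi$ contains the terms with $1\le\wt(u)\le s$ and $\Delta$ those
with $\wt(u)>s$. We estimate $\Delta$ in operator norm, and $\Psi$ by using
spreadness.

\subsection{High weights on a full cell}
Put $k'=k-|J|$, and let $C'\subset\F^I$ be the restriction of $C_{J,0}$.
This code has dimension $k'$, and any $k'$ of its coordinates are
independent. Its dual has minimum weight $k'+1$. The characters of $C'$
correspond to the cosets $\Gamma$ of $C'^\perp$, and the Fourier
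coefficients of $\Delta$ on $C'$ are
\[
 \delta(\Gamma)=\sum_{u\in\Gamma,\ \wt(u)>s}\rho_{\wt(u)}\chi_u(\eta).
\]

\begin{lemma}[Eighth moment]\label{lem:eighth}
We have $\E_\eta\sum_\Gamma\delta(\Gamma)^8\le q^{-4s}$.
\end{lemma}
\begin{proof}
Split $\delta=\delta_1+\delta_2$ according as $\wt(u)<k'/2$ or
$\wt(u)\ge k'/2$. A coset contains at most one vector of weight less than
$k'/2$. Since $nq\gamma^8\le q^{-5}$,
\begin{equation}\label{eq:medium}
 \sum_\Gamma\delta_1(\Gamma)^8\le\sum_{j>s}(nq\gamma^8)^j\le q^{-5s}.
\end{equation}

By orthogonality, $\E_\eta\sum_\Gamma\delta_2(\Gamma)^8$ is the sum of
$\prod_j\rho_{\wt(u_j)}$ over tuples $(u_1,\ldots,u_8)$ that lie in a common
coset, sum to zero, and satisfy $k'/2\le\wt(u_j)\le a$. Fix their supports
$S_1,\ldots,S_8$, and put
\[
 U=\Bigl|\bigcup_jS_j\Bigr|,\qquad W=\sum_j|S_j|\le416k.
\]
Every position in the union belongs to at least two supports. The space
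$\mathcal V$ of tuples with $\supp u_j\subseteq S_j$ and $\sum_ju_j=0$ has
dimension $W-U$. Consider the natural map
\[
 \Phi:\mathcal V\longrightarrow(\F^I/C'^\perp)^8.
\]
The annihilator of its image consists of the tuples
$(w_1,\ldots,w_8)\in C'^8$ for which $w_j$ and $w_l$ agree on $S_j\cap S_l$
for all $j,l$.

Choose $S'_j\subseteq S_j$ of size $\lceil k'/2\rceil$. For an ordering of
the eight indices, let $t_j\le k'$ count the positions of $S'_j$ that belong
to an earlier support. In a random ordering, each such position is counted
with probability at least $1/2$. Some ordering therefore has
$\sum_jt_j\ge2k'$. Choosing the $w_j$ in that order imposes $t_j$ independent
conditions on $w_j$. The annihilator has dimension at most $6k'$, and so
$\operatorname{rank}\Phi\ge2k'$.

The tuples in a common coset form the preimage of the diagonal, which has
dimension $k'$. There are consequently at most $q^{W-U-k'}$ of them, each
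contributing at most $\gamma^W$. For a given $U$, there are at most
$(256q)^U$ choices of supports. As $U\le W$ and $\gamma q=60k^8$,
\[
 \E_\eta\sum_\Gamma\delta_2(\Gamma)^8
 \le416k\,(256\cdot60k^8)^{416k}q^{-k'}
 \le k^{4000k}q^{-k'}\le q^{-k/2}.
\]
Combine this with~\eqref{eq:medium} and
$\delta^8\le2^7(\delta_1^8+\delta_2^8)$.
\end{proof}

\subsection{Passage to the selected words}
\begin{lemma}[Sparse operator bound]\label{lem:sparse}
With probability $1-o(1)$, for all $|J|\le s$, $v\in\F^J$ and
$50k\le a\le52k$, the symmetric matrix
$B=\bigl(\Delta(f+g)\bigr)_{f,g\in Y_{J,v}}$ has operator norm at most
$q^{-s/8}N_{|J|}$.
\end{lemma}
\begin{proof}
Fix $J,v,a$ and write $N=N_{|J|}$. For every fixed $w$,
\[
 \omega_{J,a}(w)\le2^{m_J(w)}(\gamma q)^a,\qquad
 \E_\eta2^{8m_J(w)}\le e^{255n/q}\le2,\qquad
 |1+\Psi(w)|\le q^{2s}.
\]
Hence $\E_\eta\Delta(w)^8\le q^{k/20}$. For
$\mathbf f=(f_1,\ldots,f_8)\in C_{J,v}^8$, put
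$\Delta(\mathbf f)=\prod_{j=1}^8\Delta(f_j+f_{j+1})$, where $f_9=f_1$.
H\"older's inequality and Fourier inversion give
\[
 \E_\eta|\Delta(\mathbf f)|\le q^{k/20},\qquad
 \sum_{\mathbf f}\Delta(\mathbf f)
   =|C_{J,v}|^8\sum_\Gamma\delta(\Gamma)^8.
\]
Since $Y$ is independent of $\eta$,
\[
 \E\tr B^8=\sum_{\mathbf f}\Pr(f_1,\ldots,f_8\in Y)\,
              \E_\eta\Delta(\mathbf f).
\]
By Lemma~\ref{lem:selection}, the probability differs from $\lambda^8$ by
at most $8\lambda^9$ when the words are distinct, and by at most
$\lambda^r$ when exactly $r\le7$ distinct words occur. There are
$O(|C_{J,v}|^r)$ tuples of the latter kind. Lemma~\ref{lem:eighth} now gives
\[
 N^{-8}\,\E\tr B^8\le q^{-4s}+O\bigl(q^{k/20}(\lambda+N^{-1})\bigr)
 \le2q^{-4s}.
\]
By Markov's inequality, the asserted norm bound fails with probability at
most $2q^{-3s}$. There are at most $(2k+1)q^{2s}$ choices of $J,v,a$.
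\end{proof}

\subsection{Low weights}
For $S\subseteq Y_{J,v}$, put
\[
 \widehat S(u)=\sum_{f\in S}\chi_u(f),\qquad
 W_j(S)=\sum_{\wt(u)=j}\widehat S(u)^2.
\]

\begin{lemma}[Level bound]\label{lem:low}
Assume Proposition~\ref{prop:configuration}(4). If $S$ is spread at scale
$\sigma$, then
\[
 W_j(S)\le4\sigma^2\bigl(4\kappa s^2\sqrt n\bigr)^j\qquad(1\le j\le s).
\]
\end{lemma}
\begin{proof}
Set $P=\sigma^{-1}\sum_{\wt(u)=j}\widehat S(u)\chi_u$, so that
$W_j(S)=\sigma\sum_{f\in S}P(f)$. Grouping characters by support gives
\[
 P=\sum_{D\subseteq I,\ |D|=j}P_D,\qquad
 P_D(f)=\frac1\sigma\sum_{g\in S}\prod_{i\in D}\bigl(q\one[f_i=g_i]-1\bigr).
\]
Each $P_D$ depends only on the coordinates in $D$ and has mean zero in each
of them. Expanding the product and using~\eqref{eq:spread} shows that
$|P_D|\le(1+\kappa)^j\le(2\kappa)^j$ everywhere.

Put $h=2s$. A product $P_{D_1}\cdots P_{D_h}$ depends on at most
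$jh\le2s^2$ coordinates. By Proposition~\ref{prop:configuration}(4), its sum
over $Y_{J,v}$ is $N_{|J|}$ times its uniform mean on $\F^I$, with error at
most $q^{-k/20}(2\kappa)^{jh}N_{|J|}$. The uniform mean vanishes if some
position belongs to exactly one $D_l$. Otherwise the union of the $D_l$ has
size at most $jh/2$, which leaves at most $n^{jh/2}(jh)^{jh}$ tuples.
There are at most $n^{jh}$ tuples altogether, and $n^{jh}q^{-k/20}\le1$.
Therefore
\[
 \sum_{f\in Y_{J,v}}P(f)^h\le2N_{|J|}\bigl(2\kappa jh\sqrt n\bigr)^{jh}.
\]
As $h$ is even and $|S|\le\sigma$, H\"older's inequality yields
\[
 W_j(S)\le\sigma^2\Bigl(\frac{2N_{|J|}}\sigma\Bigr)^{1/h}
            \bigl(2\kappa jh\sqrt n\bigr)^j.
\]
Finally, $(2N_{|J|}/\sigma)^{1/h}\le(2e^{2s})^{1/(2s)}\le4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
Assume the conclusions of Proposition~\ref{prop:configuration} and
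Lemma~\ref{lem:sparse}. The constant term in~\eqref{eq:fourier} contributes
$|S|^2$. Since $4\gamma\kappa s^2\sqrt n=240k^4s^2/\sqrt n\le k^{-6}$,
Lemma~\ref{lem:low} gives
\[
 \Bigl|\sum_{f,g\in S}\Psi(f+g)\Bigr|
 \le\sum_{j=1}^s\gamma^jW_j(S)\le8k^{-6}\sigma^2.
\]
The operator bound gives
\[
 \Bigl|\sum_{f,g\in S}\Delta(f+g)\Bigr|
 \le q^{-s/8}N_{|J|}|S|\le q^{-s/8}e^{2s}\sigma^2\le k^{-6}\sigma^2.
\]
The sum of these errors is less than $\sigma^2/k^4$.
\end{proof}

\section{An exact contact in every large subset}\label{sec:contacts}
Fix $H$ and $\eta$ satisfying the conclusions of
Propositions~\ref{prop:configuration} and~\ref{prop:mixing}. Identify $X$
with $Y$, and write $z(f)$ for the tag sequence of $f\in Y$.

\begin{proposition}[Exact contact]\label{prop:contact}
Every $A\subseteq X$ with $|A|\ge e^{-s}|X|$ contains two points $x,y$ with
$\beta(c_x,c_y)=-50k$.
\end{proposition}
\begin{proof}
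For $J_1\subseteq J\subseteq[n]$ with $|J|\le3s$, and for $v\in\F^J$ and
$\zeta\in[Z]^{J_1}$, consider
\[
 S=\{f\in A:f_J=v,\ z(f)_{J_1}=\zeta\}.
\]
Choose these data to maximize the score
\begin{equation}\label{eq:score}
 |S|\,(q/\kappa)^{|J|}k^{2|J_1|},
\end{equation}
and put $\sigma=|S|$. The empty restriction has score at least $e^{-s}|X|$.
Proposition~\ref{prop:configuration}(4) gives $|S|\le2|X|q^{-|J|}$, so the
score is at most $2|X|k^{-|J|}$. It follows that $|J|\le s/2$. Since
$\kappa\ge k^2$, the lower bound on the score also gives
\[
 \sigma\ge e^{-s}|X|q^{-|J|}\ge e^{-2s}N_{|J|}.
\]

Maximality has two consequences. First,~\eqref{eq:spread} holds for all
$D\subseteq[n]\setminus J$ with $|D|\le2s$. Second, for
$i\in J\setminus J_1$, each value of $z(f)_i$ occurs at most $\sigma/k^2$
times in $S$. Put
\begin{equation}\label{eq:offset}
 a=50k+|J|+20|J_1|,
\end{equation}
so that $50k\le a<a+1\le52k$. Give each ordered pair $(f,g)\in S^2$ the
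nonnegative weight $\omega_{J,a}(f+g)$. By~\eqref{eq:mixing}, the total
weight is at least $(1-k^{-4})\sigma^2$. We discard three kinds of pairs.

\emph{Too many shifted agreements.}
If $m>a$, then $\binom ma\le(a+1)\binom m{a+1}$. Thus
$\omega_{J,a}(w)\le(n/q)\,\omega_{J,a+1}(w)$ whenever $m_J(w)>a$.
By~\eqref{eq:mixing} for $a+1$, these pairs have total weight at most
$2\sigma^2/k^7$.

\emph{An agreement outside $J$.}
For $i\notin J$ and $b\in\F$, the set $S_{i,b}=\{f\in S:f_i=b\}$ is spread
at scale $\sigma\kappa/q$ in its cell over $J\cup\{i\}$. For two of its
members, $f_i+g_i=0\ne\eta_i$, and hence
$\omega_{J,a}(f+g)\le\omega_{J\cup\{i\},a}(f+g)$. Applying~\eqref{eq:mixing}
to every $S_{i,b}$ bounds the total weight by
\[
 nq\cdot2(\sigma\kappa/q)^2=2\sigma^2/k.
\]
This class includes all pairs with $f=g$.

\emph{An equal tag in $J\setminus J_1$.}
Fix $i\in J\setminus J_1$. Merge the classes of $S$ with equal $z(f)_i$
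greedily into at most $k^2+1$ groups, each of size at most $2\sigma/k^2$.
Every group is spread at scale $\sigma$, and the squares of the group sizes
sum to at most $2\sigma^2/k^2$. By~\eqref{eq:mixing}, the pairs within
groups have weight at most
\[
 2\sigma^2/k^2+(k^2+1)\sigma^2/k^4\le4\sigma^2/k^2.
\]
Summing over $i$ gives at most $4s\sigma^2/k^2$.

The discarded weight is $o(\sigma^2)$, so a pair of positive weight remains.
Its words agree exactly on $J$, and among these positions its tags agree
exactly on $J_1$. It has exactly $a$ shifted agreements outside $J$, and
none in $J$ because every $\eta_i$ is nonzero. By~\eqref{eq:beta}
and~\eqref{eq:offset}, its product is $20|J_1|+|J|-a=-50k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Form the lattice~\eqref{eq:lattice} with $t=50k$. We have $p>4n^5$ and
$t\le n/2$, so Section~\ref{sec:words} and Proposition~\ref{prop:contact}
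verify all hypotheses of Theorem~\ref{thm:criterion}. The lattice is
integral, because $K(b)=b^3+75kb^2$ and~\eqref{eq:beta} is an integer.
Fix $x_0\in X$ and put
\[
 V=\{\varphi(x)-\varphi(x_0):x\in X\}\subset\Lambda_0.
\]
By the same two results, every subset of $V$ of relative size at least
$e^{-s}$ contains a pair differing by a minimal vector. Moreover,
\[
 \operatorname{rank}\Lambda_0\le|\Omega|^3\le p^{243}
 \le(2q^6)^{243}\le s^{6\cdot10^8}.
\]
Given a large $d$, let $s$ be the largest power of two with
$s^{6\cdot10^8}\le d$. Then $s\ge d^{10^{-9}}$. Complete $\Lambda_0$ to rank
$d$ by adjoining mutually orthogonal vectors, orthogonal to $\Lambda_0$,
whose squared lengths are integers exceeding its minimum. This preserves
integrality and the set of minimal vectors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every independent set meets $V$ in fewer than $\exp(-d^c)|V|$ points, which
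proves (1). If a sublattice has index at most $\exp(d^c)$, one of its cosets
contains at least $\exp(-d^c)|V|$ points of $V$. The difference of two of
them is a minimal vector in the sublattice, which proves (2).

For the last assertion we use Voronoi's theorem that, for every positive
definite quadratic form on $\Z^d$, there is a perfect form whose minimal
vectors include those of the given form~\cite{voronoi,martinet}. Replacing
the form of $\Lambda$ by such a perfect form keeps every edge of the contact
graph, and therefore keeps (1) and (2).
\end{proof}

\section{Scope of the construction}\label{sec:scope}
Let $\chi_{\rm lat}(d)$ be the largest chromatic number of the contact graph
of a lattice of rank $d$. Let $\iota(d)$ be the least integer such that
every lattice of rank $d$ has a sublattice of larger minimum and of index
at most $\iota(d)$. If $\Lambda$ has $\tau$ minimal vectors, choose $j$ with
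$\tau/2<2^j\le\tau$. No minimal vector lies in $2\Lambda$, so the kernel of
a random homomorphism $\Lambda\to\F_2^j$ contains on average fewer than one
antipodal pair of them. This standard argument, the kissing bound
of~\cite{kl} and Corollary~\ref{cor:main} give, for large $d$,
\[
 \exp(d^c)<\chi_{\rm lat}(d)\le\iota(d)\le2^{0.402d}.
\]
Thus $\log\log\chi_{\rm lat}(d)$ and $\log\log\iota(d)$ both have order
$\log d$.

The argument does not decide whether either quantity grows exponentially.
It loses polynomial factors in the dimension at three places: the low rate
of the Reed--Solomon code, the size of the tag alphabet, and the cubic lift.
An exponential lower bound for $\iota(d)$ would in particular produce
Euclidean lattices with exponentially large kissing numbers.

\end{document}
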